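\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Conditional Inference at the Marginal Price\\ for Arbitrary Mixed Model Predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A marginal confidence set for $m$ mixed parameters covers on average over the random effects. A conditional set must cover for each of their values. We determine how much larger a conditional ball has to be when the errors are Gaussian. For every design and every predictor, however irregular, there is a ball with finite sample conditional coverage whose squared radius exceeds the quantiles of the predictor's squared error by an additive term of order $m^{1/2}$. The bound holds simultaneously for all values of the effects, and its leading constant is one. For any given distribution of the effects, possibly dependent and non-Gaussian, an explicit ball achieves this against all predictors at once. The order $m^{1/2}$ is optimal. It cannot be reached by estimating the loss of the given predictor, since keeping the center can cost $m^{5/6-o(1)}$. The results cover estimated error variances and apply to the normal means problem.

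\smallskip\noindent
\textit{Keywords and phrases.} Simultaneous inference, honest confidence balls, mixed parameters, linear mixed models, small area estimation.
\end{abstract}

\section{Introduction}

Since Henderson (1950), information has been shared between clusters by means of the linear mixed model (LMM)
\begin{equation}\label{LMM}
y=X\beta+Zv+e,\qquad e\sim\N_n(0,R),\quad R>0,
\end{equation}
with known design matrices $X$ and $Z$, fixed effects $\beta$, and cluster effects $v$ independent of $e$. The target is a vector $\mu\in\RR^m$ of \emph{mixed parameters}, that is, of linear combinations of $\beta$ and $v$, such as the means of $m$ small areas.

Inference on $\mu$ is \emph{marginal} if probabilities are averaged over a distribution of $v$, and \emph{conditional} if $v$ is held fixed. Marginal sets are small because they exploit the assumed distribution. Yet the user usually cares about the areas at hand, and would like a guarantee that does not depend on that distribution (Pfeffermann, 2013). For a single cluster with few observations the two aims conflict. The question is whether they still conflict for the whole vector $\mu$.

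Kramlinger, Krivobokova and Sperlich (2023) proposed that they do not. They consider the $\chi^2$ ellipsoid around the empirical best linear unbiased predictor (EBLUP), and state that it is conditionally valid up to an error of order $m^{-1/2}$, under two moment conditions on $v$. Proposition~\ref{fail} below shows that this ellipsoid needs an enlargement. We prove that the underlying idea is nevertheless correct, and far beyond the EBLUP.

The same question has a long history for normal means. Stein (1981) suggested basing confidence balls on his unbiased risk estimate. Balls for particular estimators or families of submodels were developed by Casella and Hwang (1983), Beran and D\"umbgen (1998), Juditsky and Lambert-Lacroix (2003), Baraud (2004) and Cai and Low (2006). Bellec and Zhang (2021) treat estimators whose derivative can be controlled. Li (1989) showed that no ball valid on all of $\RR^m$ has a squared radius of smaller order than $m^{1/2}$. Cox (1993) and Freedman (1999) showed that Bayesian balls can have poor frequentist coverage.

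The closest earlier result is that of Robins and van der Vaart (2006). Their ball can be centered at an arbitrary estimator and has a radius of the optimal order. However, the estimator is computed from data with doubled noise variance, which in general costs a constant factor. Other splits of the noise trade this loss against the accuracy of the estimated error (Oliveira, Lei and Tibshirani, 2024). With few observations per cluster, a constant factor is all that a mixed model gains in the first place. We know of no earlier result that retains the full data accuracy of an arbitrary estimator, or of the Bayes rule for an arbitrary prior.

This work gives such a result, with a remainder of the smallest possible order. First, we attach an exact conditional ball to every smooth predictor. Second, we show that for the best predictor under any distribution of the effects, this ball is as small as every marginal ball, up to Li's term $m^{1/2}$. Third, we match every measurable predictor, at all values of the effects simultaneously, up to the same term. Finally, we show that the third result is false if the center must be kept.

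Section~\ref{main} contains the main results, and Section~\ref{limits} gives examples and lower bounds. Section~\ref{disc} discusses their scope. All proofs are in the Appendix.

\section{Confidence Sets for Multiple Inference}\label{main}

\subsection*{Conditional Simultaneous Confidence Sets}

We make one assumption on the design:
\begin{enumerate}[label=(A\arabic*)]
\item $\mu=C(X\beta+Zv)$ for a known matrix $C\neq0$.
\end{enumerate}
It says that $\mu$ has a direct unbiased estimator $Cy$, as area means do when each area is sampled. The design may be unbalanced or crossed. For now $R$ is known. After multiplying (\ref{LMM}) by $R^{-1/2}$ and keeping the letter $y$, the model reads
\begin{equation}\label{can}
y=\theta+\eps,\qquad \eps\sim\N_n(0,I),\qquad \mu=B\theta,
\end{equation}
with $B=CR^{1/2}$. Write
\[
A=B^tB,\qquad \tau=\tr(A),\qquad \omega=\{\tr(A^2)\}^{1/2}.
\]
The squared error of the direct estimator $By$ has mean $\tau$ and variance $2\omega^2$. If the eigenvalues of its covariance matrix $BB^t$ are of order one, then $\tau$ is of order $m$ and $\omega$ is of order $m^{1/2}$. Remainders below are given in terms of $\omega$, with constants that do not depend on $m$, $n$ or the design.

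The conditional law $\Pp_\theta$ is that of (\ref{can}) for a fixed $\theta$. The marginal law $\Pp_\pi$ arises when $\theta$ is drawn from a probability distribution $\pi$ on $\RR^n$. A \emph{predictor} is any measurable map $f:\RR^n\to\RR^m$, and its loss is
\[
L_f=\|f(y)-\mu\|^2.
\]
A \emph{ball} $(c,r)$ is the set $\{\mu:\|\mu-c(y)\|^2\le r(y)\}$. Thus $r$ is the squared radius, and $r=\infty$ is allowed. The ball is \emph{conditionally valid} at level $1-\alpha$ if it covers $\mu$ with $\Pp_\theta$-probability at least $1-\alpha$ for every $\theta\in\RR^n$. Ellipsoids with a fixed weight matrix $Q>0$ are included, by replacing $\mu$ with $Q^{1/2}\mu$.

We start with a predictor $B\{y-u(y)\}$, where $u:\RR^n\to\RR^n$ is continuously differentiable and grows at most linearly. Move the data along the differential equation
\begin{equation}\label{flow}
\frac{d}{dt}y_t=Au(y_t),\qquad y_0=y,
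\end{equation}
for a short time $s$, and form the averages
\[
\bar u=\frac1s\int_0^su(y_t)\,dt,\qquad \bar d=\frac1s\int_0^s\tr\{A\nabla u(y_t)\}\,dt .
\]
The \emph{flow ball} is given by
\begin{equation}\label{ball}
\begin{aligned}
c&=B(y_s-\bar u),\\
r&=\|B\bar u\|^2-s\|A\bar u\|^2-2\bar d-\frac1s\log\det(I-sA)+\frac2s\log\frac1\alpha .
\end{aligned}
\end{equation}

\begin{thm}\label{valid}
Let $\alpha\in(0,1)$ and $0<s\le1/(2\omega)$. For every $\theta\in\RR^n$,
\[
\E_\theta\exp\Big\{\frac s2\big(\|c-\mu\|^2-r\big)\Big\}=\alpha .
\]
In particular, the flow ball is conditionally valid at level $1-\alpha$.
\end{thm}

As $s\to0$, the first four terms of $r$ tend to Stein's unbiased risk estimate. Theorem~\ref{valid} is an exponential form of his identity that needs no uniform bound on $\nabla u$. Its proof is a change of variables of the kind behind the equality of Jarzynski (1997).

\subsection*{Comparison with Marginal Sets}

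Let $\pi$ be any distribution of $\theta$, and let $\rho$ be the marginal density of $y$. Take
\begin{equation}\label{score}
u(y)=\E_\pi(\eps\mid y)=-\nabla\log\rho(y).
\end{equation}
This function is smooth and grows at most linearly, as shown in the Appendix. Then $B\{y-u(y)\}$ is the best predictor under $\pi$, and (\ref{flow}) is a score flow similar to those used in diffusion models (Song et al., 2021). By Theorem~\ref{valid}, the resulting ball is valid whether or not $\pi$ is correct. If $\pi$ is correct, the ball is also as small as possible.

\begin{thm}\label{marg}
Let $\alpha,\eta\in(0,1)$ and let $\pi$ be any probability distribution on $\RR^n$. Let $(c,r)$ be the flow ball with $u$ from (\ref{score}) and $s=\eta/(15\omega)$. For every predictor $f$ and every $x\ge0$,
\[
\Pp_\pi\big(L_f\le x,\ r>x+K\omega\big)\le\eta,\qquad
K=\frac{2\cdot10^4}{\eta^2}+\frac{30}{\eta}\log\frac1\alpha .
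\]
\end{thm}

Suppose that some ball $(c_0,r_0)$ has marginal coverage $1-\alpha$ under $\pi$. Taking $f=c_0$ gives
\[
\Pp_\pi(r>x+K\omega)\le \Pp_\pi(r_0>x)+\alpha+\eta\qquad\text{for all }x\ge0.
\]
In the usual small area setting $r_0$ is of order $m$. Conditional validity then increases the radius by a factor $1+O(m^{-1/2})$. The effects may be dependent, sparse, discrete or heavy-tailed, and need not have any moments.

\subsection*{Arbitrary Predictors}

In practice no single $\pi$ is given. One has a predictor, for instance an EBLUP after model selection, a thresholding rule or the output of a learning algorithm, whose accuracy varies with $\theta$ in an unknown way. Our main result is that one ball follows this accuracy at every $\theta$.

\begin{thm}\label{unif}
For every predictor $f$ and every $\eta\in(0,1)$ there is a non-randomized ball $(c,r)$ such that, for all $\theta\in\RR^n$ and all $x\ge0$,
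\begin{equation}\label{goal}
\Pp_\theta\big(\|c-\mu\|^2>r\big)+\Pp_\theta\big(L_f\le x,\ r>x+K\omega\big)\le\eta,
\end{equation}
where $K=4000/\eta^2$.
\end{thm}

For $\eta\le\alpha$ the ball is conditionally valid at level $1-\alpha$, and
\[
\Pp_\theta(r>x+K\omega)\le\Pp_\theta(L_f>x)+\eta .
\]
Integrating over $\theta$ shows that the same ball matches $f$ under every marginal law.

Theorem~\ref{unif} reduces adaptive confidence balls to adaptive estimation. If a predictor has loss at most $x(\theta)$ with high probability, then a valid ball has squared radius at most $x(\theta)+K\omega$ with high probability. Conversely, the center of a valid ball is such a predictor. Hence every oracle inequality in probability, and every sharp minimax constant for such a bound, carries over to confidence balls when $x(\theta)/\omega\to\infty$.

The proofs of Theorems~\ref{marg} and~\ref{unif} rest on the overlap between the true noise and a draw of the noise from its posterior. When the true noise is dilated, a derivative of the mean overlap contains the posterior variance of the overlap. A slight dilation is almost undetectable. Hence the overlap can rarely be spread across a prescribed level, even if that level depends on $\theta$. Overlap concentration is a standard tool in the analysis of Bayesian inference (Barbier and Macris, 2019; Barbier, 2021), and excluding coexistence by a small perturbation goes back to Aizenman and Wehr (1990). The cited inference results perturb the model by side information. Lemma~\ref{overlap} applies to the model as given and localizes the bound at a level, which is what yields the additive remainder.

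\subsection*{Estimated Error Variances}

The variance of the random effects plays no role for validity, but $R$ does. Let $R=R(\delta)$ with $\delta\in\mathcal D\subset\RR^q$ unknown, and write $\omega(\delta)$ for the corresponding $\omega$. Assume:
\begin{enumerate}[label=(B\arabic*)]
\item The Kullback--Leibler divergence of $\N_n\{0,R(\delta)\}$ from $\N_n\{0,R(\delta')\}$ is at most $h_1(n^{1/2}\|\delta-\delta'\|)$, for a finite nondecreasing function $h_1$.
\item An estimator $\hat\delta\in\mathcal D$ satisfies $\Pp_{\beta,v,\delta}(n^{1/2}\|\hat\delta-\delta\|>t)\le h_2(t)$ for all $(\beta,v,\delta)$, where $h_2(t)\to0$ as $t\to\infty$.
\end{enumerate}
For $R=\sigma_e^2I$ and $\delta=\log\sigma_e^2$, condition (B1) holds with $h_1(t)=t^2e^t/4$. Condition (B2) holds for the logarithm of the residual mean square if the residual degrees of freedom, with $v$ fixed, are at least a constant fraction of $n$.

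\begin{cor}\label{unknown}
Under (A1), (B1) and (B2), for every predictor $f$ and $\eta\in(0,1)$ there is a ball that satisfies (\ref{goal}) for all $(\beta,v,\delta)$ and $x\ge0$, with $\omega=\omega(\delta)$ and with $K$ depending only on $\eta$, $q$, $h_1$ and $h_2$.
\end{cor}

\section{Examples and Lower Bounds}\label{limits}

Consider the Fay--Herriot model
\begin{equation}\label{FH}
y_i=\beta+v_i+e_i,\qquad e_i\sim\N(0,1),\qquad \mu_i=\beta+v_i,\qquad i=1,\dots,m .
\end{equation}
Here $B=I$ and $\omega=m^{1/2}$. For $\beta=0$ and the working law $v_i\sim\N(0,\sigma_v^2)$, we have $u(y)=\lambda y$ with $\lambda=1/(1+\sigma_v^2)$. Then $y_s=e^{\lambda s}y$, $\bar u=(e^{\lambda s}-1)y/s$ and $\bar d=\lambda m$, so that (\ref{ball}) is in closed form. For $s$ of order $m^{-1/2}$ the center is $\{1-\lambda+O(m^{-1/2})\}y$. Under the working law, $r=(1-\lambda)m+O_p(m^{1/2})$. These are the best linear predictor and its total mean squared error, up to the stated terms.

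The usual marginal set cannot take the place of this ball.

\begin{prop}\label{fail}
In (\ref{FH}) let $m$ be even and $v_i=(-1)^i\sigma_v$ with $\sigma_v>0$. Let $\mathcal M_\alpha$ be the $\chi^2$ ellipsoid of Kramlinger et al.\ (2023), based on the EBLUP and restricted maximum likelihood. As $m\to\infty$,
\[
\Pp(\mu\in\mathcal M_\alpha\mid v)\to\Phi\big\{z_{1-\alpha}\,(1+\sigma_v^{-4})^{-1/2}\big\},
\]
where $\Phi$ is the standard normal distribution function and $z_{1-\alpha}=\Phi^{-1}(1-\alpha)$.
\end{prop}

For $\sigma_v=1$ and $\alpha=0.05$ the limit is about $0.88$. These effects satisfy conditions (C1) and (C2) of that paper, so its Theorem~3 does not hold as stated. The proof there neglects terms of order $m^{1/2}$, which is also the order of the standard deviation of $\chi^2_m$.

The next result shows that neither the remainder in Theorem~\ref{unif} nor the change of center can be avoided.

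\begin{thm}\label{lower}
Let $\alpha\in(0,1/2)$.
\begin{enumerate}[label=(\alph*)]
\item Every conditionally valid ball of level $1-\alpha$ satisfies
\[
\Pp_\theta(r\ge\eta\omega/4)\ge1-2\alpha-\eta\qquad\text{for all }\theta\in\RR^n,\ \eta\in(0,1).
\]
\item Let $n=m$, $B=I$ and $\gamma\in(1/2,5/6)$. For all large $m$ there are a predictor $f$ and a number $x$ with the following property. For every conditionally valid ball $(f,r)$ of level $1-\alpha$ centered at $f$, some $\theta$ satisfies
\[
\Pp_\theta\big(L_f\le x,\ r>x+m^{\gamma}\big)\ge(1-2\alpha)/4 .
\]
\end{enumerate}
\end{thm}

Part (a) is the bound of Li (1989) for a general design. A constant predictor has zero loss at one value of $\mu$, so the order $\omega$ in Theorems~\ref{marg} and~\ref{unif} is optimal. Part (b) separates two problems that are usually solved together. A predictor can always be matched at the rate $m^{1/2}$, but its own loss cannot always be bounded at that rate.

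\section{Discussion}\label{disc}

For the whole vector of mixed parameters, conditional validity costs an additive term of order $\omega$ in the squared radius. This is also the order by which the squared error of the direct estimator fluctuates. The conclusion requires no linearity of the predictor and no condition on the effects.

The results have several limits. The flow ball is explicit, whereas the ball of Theorem~\ref{unif} comes from a minimax argument, and we give no algorithm for it. The constants $K$ are crude. They enter the bounds on size, but not the definition or the coverage of the flow ball. Radius and loss are compared at each fixed level $x$, which is weaker than the statement $r\le L_f+K\omega$ when $L_f$ fluctuates on a larger scale than $\omega$. Finally, the errors are Gaussian and the shape of the ellipsoid is fixed in advance. Data-dependent shapes and the best value of $K$ are left open.

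\section*{Appendix}

\subsection*{Notation and two lemmas}

Let $(\theta,\xi)$ have any joint distribution on $\RR^n\times\RR$, independent of $\eps$, such that $\xi$ takes finitely many values. Probabilities without a subscript refer to this joint law. Let $\pi$ be the law of $\theta$, and define $\rho$ and $u$ by (\ref{score}). With $\Sigma(y)=\mathrm{Cov}(\eps\mid y)$, differentiation under the integral gives
\[
\nabla u=I-\Sigma .
\]
By Jensen's inequality,
\[
\exp\{\E(\|\eps\|^2\mid y)/2\}\le\E(e^{\|\eps\|^2/2}\mid y)=(2\pi)^{-n/2}/\rho(y).
\]
Moreover, $\rho(y)$ is at least a positive constant times $\exp(-\|y\|^2)$. Hence $u$ grows at most linearly and $\Sigma$ at most quadratically.

Write $z=B\eps$ and $\bar z=\E(z\mid y)=Bu(y)$. We have
\begin{equation}\label{mom}
\E\|z\|^2=\tau,\qquad \mathrm{Var}(\|z\|^2)=2\omega^2,\qquad \E\|Au\|^2\le\E\|A\eps\|^2=\omega^2 .
\end{equation}
For $a\in\RR^m$ define the gain $g(a,z)=2a^tz-\|a\|^2$. The center $By-a$ has loss $\|z\|^2-g(a,z)$. In particular, with $a_f=By-f(y)$,
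\begin{equation}\label{gain}
L_f=\|z\|^2-g(a_f,z).
\end{equation}
Finally, let
\[
\kappa=z^t\bar z=\eps^tAu(y),\qquad S=\{\eps^tA\Sigma(y)A\eps\}^{1/2}.
\]
If $\tilde z$ is an independent draw from the law of $z$ given $y$, then $\kappa$ and $S$ are the mean and the standard deviation of the overlap $z^t\tilde z$, given $(y,\eps)$.

\begin{lemma}\label{overlap}
For $b\ge3\omega$,
\[
\E\,\frac{S^2}{(\kappa-\xi)^2+b^2}\le\frac{3\omega}{b}.
\]
\end{lemma}

\begin{proof}
Fix $(\theta,\xi)$ and let $F(t)=b^{-1}\arctan\{(t-\xi)/b\}$. Then $F'(t)=\{(t-\xi)^2+b^2\}^{-1}$ and $|F|\le1.58/b$. As a function of $\eps$, the quantity $\kappa=\eps^tAu(\theta+\eps)$ has derivative in the direction $A\eps$ equal to
\[
\eps^tA^2u+\eps^tA(I-\Sigma)A\eps=\eps^tA^2(u+\eps)-S^2 .
\]
Apply Gaussian integration by parts to the vector field $F(\kappa)A\eps$. The growth bounds above justify this, and it gives
\[
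\E_\theta\{F'(\kappa)S^2\}=\E_\theta\{F'(\kappa)\,\eps^tA^2(u+\eps)\}-\E_\theta\{F(\kappa)(\|z\|^2-\tau)\}.
\]
Now average over $(\theta,\xi)$. By (\ref{mom}) and the Cauchy--Schwarz inequality, the right side is at most $2\omega^2/b^2+1.58\sqrt2\,\omega/b\le3\omega/b$.
\end{proof}

Fix $p\in(0,1)$ and set
\[
b=75\,\omega/p^2,\qquad w=(2/p)^{1/2}\omega .
\]
Chebyshev's inequality gives
\begin{equation}\label{cheb}
\Pp\big(\big|\|z\|^2-\tau\big|>w\big)\le p .
\end{equation}
For a predictor $f$, define the two events
\[
\G^\pm=\Big\{g(a_f,z)\ge\xi,\quad S\le\frac{\sqrt p}{5}\big(|\kappa-\xi|+b\big),\quad \pm(\kappa-\xi)\ge0\Big\}.
\]
By Lemma~\ref{overlap} and Markov's inequality, the condition on $S$ fails with probability at most $75\omega/(bp)=p$. Therefore
\begin{equation}\label{rare}
\Pp\big\{g(a_f,z)\ge\xi,\ \text{and neither $\G^+$ nor $\G^-$ occurs}\big\}\le p .
\end{equation}

Let $\nu_y$ be the law of $(\eps,\xi)$ given $y$. The next lemma turns a gain attained on a small part of $\nu_y$ into a gain attained on almost all of it.

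\begin{lemma}\label{spread}
Fix $y$. Let $\mathcal A$ be a subset of $\G^+$, or a subset of $\G^-$, with $\nu_y(\mathcal A)\ge p$. Let $a$ and $\bar\xi$ be the means of $z$ and $\xi$ under $\nu_y(\cdot\mid\mathcal A)$. Then
\[
\|\bar z\|^2\ge\bar\xi-b\qquad\text{and}\qquad \nu_y\{g(a,z)<\bar\xi-b\}\le p .
\]
\end{lemma}

\begin{proof}
All expectations are under $\nu_y$, where $a_f$ and $\bar z$ are constants. Averaging the first condition in $\G^\pm$ over $\mathcal A$ gives $\bar\xi\le g(a_f,a)\le\|a\|^2$. Hence $\Delta=\|a\|^2-\bar\xi\ge0$.

Let $t\sqrt p$ be the standard deviation of $a^tz$. This variable has mean $a^t\bar z$, and its mean on $\mathcal A$ is $\|a\|^2$. Since $\nu_y(\mathcal A)\ge p$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\big|a^t\bar z-\|a\|^2\big|\le t .
\end{equation}
We have $t\sqrt p=\|\Sigma^{1/2}B^ta\|$ and $S=\|\Sigma^{1/2}B^tz\|$. By convexity of the norm, $t\sqrt p\le\E(S\mid\mathcal A)$. As $\kappa-\xi$ has a constant sign on $\mathcal A$,
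\[
\E(|\kappa-\xi|\mid\mathcal A)=|a^t\bar z-\bar\xi|\le\Delta+t .
\]
The second condition in $\G^\pm$ now yields $t\le(\Delta+t+b)/5$, that is, $4t\le\Delta+b$.

By (\ref{cs}), $\|\bar z\|^2\ge g(a,\bar z)\ge\|a\|^2-2t\ge\bar\xi-b$. By Chebyshev's inequality, $a^tz\ge a^t\bar z-t$ with probability at least $1-p$. On that event, $g(a,z)\ge\|a\|^2-4t\ge\bar\xi-b$.
\end{proof}

\subsection*{Proofs}

\subsubsection*{Proof for Theorem \ref{valid}}

\begin{proof}
Linear growth of $u$ makes $y\mapsto y_s=y+sA\bar u$ a diffeomorphism of $\RR^n$. By Liouville's formula its Jacobian is $\exp(s\bar d)$. The eigenvalues of $A$ are at most $\omega$, so $I-sA>0$. Let $\varphi$ and $\varphi_s$ be the densities of $\N_n(0,I)$ and $\N_n\{0,(I-sA)^{-1}\}$. A change of variables shows that
\[
M=\frac{\varphi_s(y_s-\theta)\exp(s\bar d)}{\varphi(y-\theta)}
\]
has $\E_\theta M=1$. Put $\zeta=y_s-\theta$, so that $y-\theta=\zeta-sA\bar u$ and $B(\zeta-\bar u)=c-\mu$. Then
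\begin{align*}
2\log M&=\|\zeta-sA\bar u\|^2-\|\zeta\|^2+s\,\zeta^tA\zeta+\log\det(I-sA)+2s\bar d\\
&=s\big\{\|c-\mu\|^2-\|B\bar u\|^2+s\|A\bar u\|^2+2\bar d\,\big\}+\log\det(I-sA)\\
&=s\big(\|c-\mu\|^2-r\big)+2\log(1/\alpha).
\end{align*}
This proves the identity. Validity follows from Markov's inequality.
\end{proof}

\subsubsection*{Proof for Theorem \ref{marg}}

\begin{proof}
Let $p=\eta/15$, so that $s=p/\omega$, and let $\xi$ be the constant $\tau-w-x$. Define
\[
G(y)=\|\bar z\|^2,\qquad W(y)=\E(\|z\|^2\mid y),\qquad D(y)=|W(y)-\tau|+\|Au(y)\|^2/\omega .
\]
By (\ref{mom}), $\E D(y)\le5\omega/2$. Also $\tr(A\nabla u)=\tau-W+G$.

\emph{Step 1: the gain at the observed point.}
If $G(y)<\xi-b$, Lemma~\ref{spread} shows that $\nu_y(\G^+)<p$ and $\nu_y(\G^-)<p$. If $L_f\le x$ and $\|z\|^2\ge\tau-w$, then $g(a_f,z)\ge\xi$ by (\ref{gain}). Together with (\ref{cheb}) and (\ref{rare}), this gives
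\begin{equation}\label{s1}
\Pp\{L_f\le x,\ G(y)<\xi-b\}\le4p .
\end{equation}

\emph{Step 2: the flow nearly preserves the marginal law.}
Let $J_t$ be the Jacobian of $y\mapsto y_t$, and let $N_t=\int_0^tD(y_{t'})\,dt'$. Then
\[
\frac{d}{dt}\log\{\rho(y_t)J_t\}=-G(y_t)+\tr\{A\nabla u(y_t)\}=\tau-W(y_t).
\]
Hence $\rho(y_t)J_t\ge\rho(y)e^{-N_t}$. For every measurable $H\ge0$ it follows that
\begin{equation}\label{dom}
\E\{e^{-N_t}H(y_t)\}\le\E H(y).
\end{equation}
Taking $H=D$ and integrating over $t$, we obtain
\begin{equation}\label{s2}
\E(1-e^{-N_s})\le\frac52\,p,\qquad
\E\min(1,N_s)\le\frac{5p/2}{1-e^{-1}}\le4p .
\end{equation}
In particular, $\Pp(N_s>1)\le4p$.

\emph{Step 3: the gain persists along the flow.}
Since $\Sigma\ge0$,
\[
\frac{d}{dt}G(y_t)=2u^tA(I-\Sigma)Au\le2\omega D(y_t).
\]
Therefore
\begin{equation}\label{mono}
G(y_s)\le G(y_t)+2\omega N_s\qquad(0\le t\le s).
\end{equation}
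Let $\psi$ equal $1$ below $\xi-b-2\omega$, equal $0$ above $\xi-b$, and be linear in between. Put $T=\psi\{G(y_s)\}-\psi\{G(y)\}$. By (\ref{dom}) and (\ref{s2}), $\E T\le5p/2$. By (\ref{mono}), $T\ge-\min(1,N_s)$. Thus $\E\max(T,0)\le7p$, and
\begin{equation}\label{s3}
\Pp\{G(y)\ge\xi-b,\ G(y_s)\le\xi-b-2\omega\}\le7p .
\end{equation}

\emph{Step 4: the radius.}
Let $\bar G$ and $\bar W$ be the averages of $G(y_t)$ and $W(y_t)$ over $[0,s]$. We have $\|B\bar u\|^2\le\bar G$ and $\bar d=\tau-\bar W+\bar G$. The inequality $-\log(1-t)\le t+t^2$ on $[0,1/2]$ gives $-s^{-1}\log\det(I-sA)\le\tau+s\omega^2$. Since $\bar W-\tau\le N_s/s$,
\[
r\le\tau-\bar G+\frac{2N_s}{s}+s\omega^2+\frac2s\log\frac1\alpha .
\]
Discard the events in (\ref{s1}) and (\ref{s3}) and the event $N_s>1$. Their total probability is at most $15p=\eta$. On the remainder, $L_f\le x$ implies $\bar G\ge\xi-b-4\omega$ by (\ref{mono}). Hence
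\[
r\le x+w+b+\Big(4+\frac2p+p+\frac2p\log\frac1\alpha\Big)\omega
\le x+\Big(\frac{76}{p^2}+\frac2p\log\frac1\alpha\Big)\omega\le x+K\omega .\qedhere
\]
\end{proof}

\subsubsection*{Proof for Theorem \ref{unif}}

We use the following case of the minimax theorem of Fan (1953). Let $\mathcal Q$ be a compact convex subset of a Hausdorff topological vector space, and let $\mathcal P$ be a convex set. If a real function on $\mathcal Q\times\mathcal P$ is convex and lower semicontinuous in its first argument and concave in its second, then $\min_{\mathcal Q}\sup_{\mathcal P}=\sup_{\mathcal P}\min_{\mathcal Q}$.

\begin{proof}
Let $p=\eta/7$.

\emph{Step 1: a ball for each prior.}
Let $(\theta,x)$ have a finitely supported distribution, let $f$ be any predictor, and put $\xi=\tau-w-x$. Given $y$, let $\xi^*$ be the largest of the possible values $t$ of $\xi$ for which
\[
\nu_y(\G^+\cap\{\xi\ge t\})\ge p\qquad\text{or}\qquad\nu_y(\G^-\cap\{\xi\ge t\})\ge p .
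\]
If there is no such value, set $\xi^*=-\infty$ and report $\RR^m$. Otherwise apply Lemma~\ref{spread} to the first of these two events that has mass at least $p$ at $t=\xi^*$, and report
\[
c=By-a,\qquad r=\max(0,\ \tau+w-\xi^*+b).
\]
These choices are measurable in $y$, because the prior has finite support.

Since $\bar\xi\ge\xi^*$, the ball misses $\mu$ with probability at most $\Pp(\|z\|^2>\tau+w)+p$. If $\xi\le\xi^*$, then $r\le x+2w+b$. By maximality, both events $\G^\pm\cap\{\xi>\xi^*\}$ have $\nu_y$-mass below $p$. With (\ref{gain}) and (\ref{rare}), this gives
\[
\Pp(L_f\le x,\ r>x+2w+b)\le\Pp(\|z\|^2<\tau-w)+3p .
\]
By (\ref{cheb}), the two error probabilities add up to at most $5p$.

\emph{Step 2: discretization.}
Round $f$ to a predictor $f_1$ with countably many values such that $\|f_1-f\|\le\epsilon/(1+\|f-By\|)$. Then $L_{f_1}\le L_f+2\epsilon(1+\|z\|)+\epsilon^2$. For small enough $\epsilon>0$,
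\begin{equation}\label{round}
\Pp_\theta(L_{f_1}>L_f+\omega)\le p\qquad\text{for all }\theta .
\end{equation}
For each integer $j\ge2$, take the balls of squared radius $j\omega$ whose centers lie on a cubic grid. Choose this grid so fine that every ball of squared radius below $(j-1)\omega$ is contained in one of them. Let $\mathcal B$ be the countable family of all these balls. Every ball of finite squared radius $r\ge0$ lies in a member of $\mathcal B$ of squared radius at most $r+2\omega$.

Put $b_1=b+2w+2\omega$. For a ball $\mathcal C$ of squared radius $r_{\mathcal C}$, define
\[
\ell_{\theta,x}(y,\mathcal C)=\one\{B\theta\notin\mathcal C\}+\one\{L_{f_1}\le x\}\,\one\{r_{\mathcal C}>x+b_1\}.
\]
Apply Step 1 to $f_1$ and enlarge the resulting ball. This shows that every finitely supported prior on $(\theta,x)$ admits a rule with values in $\mathcal B\cup\{\RR^m\}$ and Bayes risk at most $5p$.

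\emph{Step 3: one rule for all priors.}
A randomized rule is a family $(q_{\mathcal C})_{\mathcal C\in\mathcal B}$ of nonnegative functions in $L^\infty(\RR^n)$ with $\sum q_{\mathcal C}\le1$. The remaining probability is assigned to $\RR^m$. These rules form a convex set that is compact in the product of the weak$^*$ topologies. The risk at $(\theta,x)$ is
\[
\Pp_\theta(L_{f_1}\le x)+\sum_{\mathcal C\in\mathcal B}\E_\theta\Big[q_{\mathcal C}(y)\big(\ell_{\theta,x}(y,\mathcal C)-\one\{L_{f_1}\le x\}\big)\Big].
\]
Each summand is continuous and linear in the rule. It is nonnegative unless $B\theta\in\mathcal C$ and $r_{\mathcal C}\le x+b_1$, and only finitely many $\mathcal C$ have this property. So the risk is affine and lower semicontinuous. The minimax theorem, with $\mathcal P$ the finitely supported priors, gives a rule whose risk is at most $5p$ at every $(\theta,x)$.

\emph{Step 4: removing the randomization.}
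We purify the rule in the manner of Dvoretzky, Wald and Wolfowitz (1951). Partition $\RR^n$ into cubes of side $h$, and split the cubes into cells according to the value of $f_1$. In each cell choose disjoint subsets of Lebesgue measure $\int_{\text{cell}}q_{\mathcal C}$, for $\mathcal C\in\mathcal B$. Report $\mathcal C$ on the corresponding subset, and $\RR^m$ on the rest.

The loss $\ell_{\theta,x}(y,\mathcal C)$ is constant in $y$ on each cell. Hence the old and the new rule would have equal risk if the density of $\Pp_\theta$ were replaced by its cell averages. The $L^1$ error of this replacement is at most twice that of averaging over the cubes, which tends to zero as $h\to0$, uniformly in $\theta$. Since $\ell\le2$, the new rule has risk at most $6p$ everywhere when $h$ is small.

Finally, use this bound at $(\theta,x+\omega)$ together with (\ref{round}). The left side of (\ref{goal}) is then at most $7p=\eta$, provided that $K\omega\ge b+2w+3\omega$. This holds because $b+2w+3\omega\le76\,\omega/p^2=3724\,\omega/\eta^2$.
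\end{proof}

\subsubsection*{Proof for Corollary \ref{unknown}}

\begin{proof}
Let $\{\delta_j\}$ be a maximal $n^{-1/2}$-separated subset of $\mathcal D$. For each $j$, construct the ball of Theorem~\ref{unif} for the covariance $R(\delta_j)$, with an error $\eta'$ to be chosen. Report the ball whose $\delta_j$ is nearest to $\hat\delta$.

Choose $t$ with $h_2(t)\le\eta/4$. Outside an event of probability $\eta/4$, the selected index satisfies $n^{1/2}\|\delta_j-\delta\|\le t+1$. At most $J=(2t+3)^q$ indices do so. For each of them, the divergence of the law of $y$ under $\delta$ from its law under $\delta_j$ is at most $H=h_1(t+1)$.

By the data processing inequality, an event of probability at most $\eta'$ under $\delta_j$ has probability at most $(H+\log2)/\log(1/\eta')$ under $\delta$. Choose $\eta'$ so that this is at most $\eta/(4J)$. A union bound over the $J$ indices then bounds each of the two terms of (\ref{goal}) by $\eta/2$, with remainder $4000\,\omega(\delta_j)/\eta'^2$.

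The divergence equals $\frac12\sum_i(\lambda_i-1-\log\lambda_i)$, where the $\lambda_i$ are the eigenvalues of $R(\delta_j)^{-1}R(\delta)$. Thus every $\lambda_i\ge e^{-1-2H}$, and $R(\delta_j)\le e^{1+2H}R(\delta)$. As $\omega(\delta)$ is the Frobenius norm of $CR(\delta)C^t$, we get $\omega(\delta_j)\le e^{1+2H}\omega(\delta)$.
\end{proof}

\subsubsection*{Proof for Proposition \ref{fail}}

\begin{proof}
Let $\tilde y$ and $\tilde e$ be the centered vectors, so that $\tilde y=v+\tilde e$. With probability tending to one, the variance estimator is $\hat\sigma_v^2=\|\tilde y\|^2/(m-1)-1$. Put $\hat\gamma=\hat\sigma_v^2/(1+\hat\sigma_v^2)$. The EBLUP is $\bar y\one_m+\hat\gamma\tilde y$, and its estimated error covariance is
\[
\{\hat\gamma+O_p(m^{-1})\}I+(1-\hat\gamma)\one_m\one_m^t/m .
\]
Up to $O_p(1)$, the quadratic form that defines $\mathcal M_\alpha$ therefore equals
\[
\frac{\|\hat\gamma\tilde y-v\|^2}{\hat\gamma}
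=\|\tilde e\|^2+\frac{\|v\|^2}{\hat\sigma_v^2}-\frac{\|\tilde y\|^2}{1+\hat\sigma_v^2}.
\]
Insert $\|v\|^2=m\sigma_v^2$ and $m(\hat\sigma_v^2-\sigma_v^2)=\|e\|^2-m+2v^te+O_p(1)$. The form becomes
\[
m+(1-\sigma_v^{-2})(\|e\|^2-m)-2\sigma_v^{-2}v^te+O_p(1).
\]
This is asymptotically normal with mean $m$ and variance $2m(1+\sigma_v^{-4})$. The critical value is $\chi^2_{m,1-\alpha}=m+z_{1-\alpha}(2m)^{1/2}+O(1)$, which gives the claim.
\end{proof}

\subsubsection*{Proof for Theorem \ref{lower}}

\begin{proof}
(a) Let $A$ have eigenvalues $\lambda_i$ and orthonormal eigenvectors $o_i$. Put
\[
\theta'=\theta+\sum_i\pm(\eta\lambda_i/\omega)^{1/2}o_i
\]
with independent fair signs. Then $\|B\theta'-B\theta\|^2=\eta\omega$. The $\chi^2$ divergence of the mixture of the $\Pp_{\theta'}$ from $\Pp_\theta$ is
\[
\prod_i\cosh(\eta\lambda_i/\omega)-1\le e^{\eta^2/2}-1\le\eta^2 ,
\]
so their total variation distance is at most $\eta$. Hence, with $\Pp_\theta$-probability at least $1-2\alpha-\eta$, the ball contains both $B\theta$ and one of the points $B\theta'$. This forces $r\ge\eta\omega/4$.

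(b) We use random codebooks to build a prior under which some block of coordinates is typically ambiguous. Choose $a$ with $2\gamma-1<a<2/3$, and set
\[
d=\lfloor m^a\rfloor,\qquad N=\lceil2^{d/2}/\log m\rceil,\qquad \lambda=N2^{-d/2}\sim1/\log m .
\]
Form $\lfloor m/d\rfloor$ blocks of $d$ coordinates, and set the remaining coordinates of $\theta$ to zero. For each block draw independent points $t_1,\dots,t_N\sim\N_d(0,I)$. Let the blocks of $\theta$ be independent, each with a law proportional to $2^{d/2}\N_d(0,I)+\sum_j\delta_{t_j}$.

Given the observation $y'$ of a block, the posterior odds of the atom $t_j$ against the Gaussian component are
\[
w_j=\exp\big(\|y'\|^2/4-\|y'-t_j\|^2/2\big).
\]
Call the block \emph{ambiguous} if, for some $j$,
\[
1\le w_j\le2,\qquad \sum_{i\ne j}w_i\le\lambda^{1/2},\qquad \|y'/2-t_j\|^2\ge d/4,\qquad \|y'\|^2\le m .
\]

We first average over the codebooks. A block of $\theta$ is an atom with probability $\lambda/(1+\lambda)$. Given that it equals $t_j$, we have $y'=t_j+\eps'$ with $t_j$ and $\eps'$ independent standard normal vectors. Diagonalizing the quadratic form shows that $\log w_j$ has the law of $U^tV/\sqrt2$, for independent $U,V\sim\N_d(0,I)$. Conditioning on $U$, the first condition therefore has probability at least a constant times $d^{-1/2}$. The last two conditions fail with probability exponentially small in $d$. Given $(y',t_j)$, each other $w_i$ has mean $2^{-d/2}$, so the second condition fails with probability at most $\lambda^{1/2}$.

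Thus each block is ambiguous with probability at least a constant times $d^{-1/2}/\log m$, independently of the others. Since $m/(d^{3/2}\log m)\to\infty$, some block is ambiguous with probability $1-o(1)$. Fix codebooks for which this remains true, and call the resulting prior $\pi$.

If no block is ambiguous, let $f(y)=y$. Otherwise take the first ambiguous block and its index $j$. Let $o$ be the unit vector in the direction $y'/2-t_j$, extended by zeros outside the block. Let $k$ be the positive root of $k^2+k\,o^ty=m$, and put $f(y)=y+ko$. As $|o^ty|\le m^{1/2}$, we have $m^{1/2}/2\le k\le2m^{1/2}$. Moreover,
\[
L_f=\|\eps\|^2+m+2k\,o^t(\eps-y/2),\qquad \|\eps\|^2=m+O_p(m^{1/2}).
\]
Given such a $y$, two cases matter for the selected block.
\begin{itemize}
\item It comes from the Gaussian component, with posterior probability at least $1/3-o(1)$. Then $o^t(\eps-y/2)\sim\N(0,1/2)$.
\item It equals $t_j$, with posterior probability at least $1/2-o(1)$. Then $o^t(\eps-y/2)\ge d^{1/2}/2$.
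\end{itemize}
Put $x=2m+m^\gamma$, and note that $m^{1/2}\ll m^\gamma\ll(md)^{1/2}$. Outside an event of $\Pp_\pi$-probability $o(1)$, we have $L_f\le x$ in the first case and $L_f>x+m^\gamma$ in the second.

A valid ball $(f,r)$ misses $\mu$ with $\Pp_\pi$-probability at most $\alpha$. The second case therefore implies $\Pp_\pi(r\le x+m^\gamma)\le2\alpha+o(1)$. The first case then gives
\[
\Pp_\pi(L_f\le x,\ r>x+m^\gamma)\ge(1-2\alpha)/3-o(1).
\]
The $o(1)$ terms do not depend on $r$, and some $\theta$ attains at least this average.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt \small}
\item Aizenman, M. and Wehr, J. (1990). Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.}, 130:489--528.
\item Baraud, Y. (2004). Confidence balls in Gaussian regression. \emph{Ann. Statist.}, 32:528--551.
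\item Barbier, J. (2021). Overlap matrix concentration in optimal Bayesian inference. \emph{Inf. Inference}, 10:597--623.
\item Barbier, J. and Macris, N. (2019). The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference. \emph{Probab. Theory Related Fields}, 174:1133--1185.
\item Bellec, P.~C. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.}, 49:1864--1903.
\item Beran, R. and D\"umbgen, L. (1998). Modulation of estimators and confidence sets. \emph{Ann. Statist.}, 26:1826--1856.
\item Cai, T.~T. and Low, M.~G. (2006). Adaptive confidence balls. \emph{Ann. Statist.}, 34:202--228.
\item Casella, G. and Hwang, J.~T. (1983). Empirical Bayes confidence sets for the mean of a multivariate normal distribution. \emph{J. Amer. Statist. Assoc.}, 78:688--698.
\item Cox, D.~D. (1993). An analysis of Bayesian inference for nonparametric regression. \emph{Ann. Statist.}, 21:903--923.
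\item Dvoretzky, A., Wald, A. and Wolfowitz, J. (1951). Elimination of randomization in certain statistical decision procedures and zero-sum two-person games. \emph{Ann. Math. Statist.}, 22:1--21.
\item Fan, K. (1953). Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA}, 39:42--47.
\item Freedman, D. (1999). On the Bernstein--von Mises theorem with infinite-dimensional parameters. \emph{Ann. Statist.}, 27:1119--1140.
\item Henderson, C.~R. (1950). Estimation of genetic parameters. \emph{Ann. Math. Statist.}, 21:309--310.
\item Jarzynski, C. (1997). Nonequilibrium equality for free energy differences. \emph{Phys. Rev. Lett.}, 78:2690--2693.
\item Juditsky, A. and Lambert-Lacroix, S. (2003). Nonparametric confidence set estimation. \emph{Math. Methods Statist.}, 12:410--428.
\item Kramlinger, P., Krivobokova, T. and Sperlich, S. (2023). Marginal and conditional multiple inference for linear mixed model predictors. \emph{J. Amer. Statist. Assoc.}, 118. Numbering refers to the arXiv version.
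\item Li, K.-C. (1989). Honest confidence regions for nonparametric regression. \emph{Ann. Statist.}, 17:1001--1008.
\item Oliveira, N.~L., Lei, J. and Tibshirani, R.~J. (2024). Unbiased risk estimation in the normal means problem via coupled bootstrap techniques. \emph{Electron. J. Stat.}, 18.
\item Pfeffermann, D. (2013). New important developments in small area estimation. \emph{Statist. Sci.}, 28:40--68.
\item Robins, J. and van der Vaart, A. (2006). Adaptive nonparametric confidence sets. \emph{Ann. Statist.}, 34:229--253.
\item Song, Y., Sohl-Dickstein, J., Kingma, D.~P., Kumar, A., Ermon, S. and Poole, B. (2021). Score-based generative modeling through stochastic differential equations. \emph{International Conference on Learning Representations}.
\item Stein, C.~M. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.}, 9:1135--1151.
\end{list}

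\end{document}
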